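\documentclass[twoside,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pom}{{I\!\!P}}

\title{Intermittency indices in diffractive DIS processes\\ from the inclusive spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that the scaled factorial moments $F_q$ of diffractively produced hadrons, taken in cumulative $(\eta,p_\bot,\varphi)$ cells, are fixed to power accuracy by the single-particle $p_\bot$ spectrum, provided that the hadrons come in ordinary jets. A formula is derived for every rank $q$ and every number $M$ of divisions per variable. It gives nonzero intermittency indices without any fractal source. Lowest-order scattering, photon gluon fusion and the QCD-evolved process are worked out as examples. In the last case the index takes the values $3q-4$, $3q-5$, $2q-2$, $q-1$ and $0$ in explicit ranges of $M$, $Q^2$ and $\beta$, and $F_2\approx\min(M^2,\,MQ^2/\Lambda^2,\,Q^2/\beta\Lambda^2)$, where $\Lambda$ is a hadronic scale. At fixed $Q^2$ and $x_\pom$ the index never increases with $x_B$. The dependence on $x_B$ is kinematic and does not measure the lifetime of the exchanged colorless object.
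\end{abstract}

Events with a large rapidity gap form a sizable part of deep-inelastic scattering (DIS) at small $x_B$~\cite{hera}. In these events the virtual photon $\gamma^*$ is absorbed by a colorless object $c_0^*$, commonly modelled as a pomeron made of partons~\cite{is}, and the two form a hadronic system of mass $M_X$. The hard scattering is known to factorize from diffractive parton densities~\cite{collins}. What more can be learned about $c_0^*$ from the local fluctuations of the hadrons? Zhang~\cite{zhang} proposed to study this question with scaled factorial moments. In Monte Carlo samples the second-order intermittency index was found to grow with $M_X$, to be enlarged by photon gluon fusion, and to rise with $x_B$. The last effect was read as a dependence on the lifetime of $c_0^*$. Later simulations~\cite{zhang2} showed no sensitivity to the pomeron flux or to $t$, and a larger index for a harder pomeron, which was attributed qualitatively to jets. To our knowledge these moments have not been calculated analytically. In this note we obtain their power behavior for all ranks, together with its dependence on the diffractive variables.

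The factorial moments (FM's) of rank $q\ge2$ and the indices $\phi_q$ are defined by~\cite{bp,review}
\begin{equation}
F_q(M)=\frac1{M^3}\sum_{j=1}^{M^3}
\frac{\langle n_j(n_j-1)\cdots(n_j-q+1)\rangle}{\langle n_j\rangle^q}
\propto M^{\phi_q},
\label{def}
\end{equation}
where $n_j$ is the multiplicity in cell $j$. As in Ref.~\cite{zhang}, the pseudorapidity $\eta$, the azimuth $\varphi$ and the transverse momentum $p$ are each divided into $M$ bins of equal mean content. This is the method of cumulative variables~\cite{cum}, introduced to remove the influence of the inclusive spectrum. It does so in models where the pair density is a product of single densities and a function of the momentum difference~\cite{samanta}. That jets can cause intermittency is an old idea~\cite{ow88}. For $D$-dimensional angular cells in a single QCD cascade, the double logarithmic result at fixed coupling is~\cite{dla}
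\begin{equation}
\phi_q=D(q-1)-\Bigl(q-\frac1q\Bigr)\gamma_0,\qquad \gamma_0^2=\frac{6\alpha_s}{\pi},
\label{dla}
\end{equation}
and corrections for the running coupling are known. These results refer to a jet of given energy. In diffractive DIS the jet momentum fluctuates from event to event, and $p$ is itself one of the binned variables. We shall see that this changes the leading power.

We work in the rest frame of the hadronic system, in the window $|\eta|\le\eta_0$, $\Lambda\le p\le p_{\max}$. Here $\Lambda$ is a hadronic scale, and $p_{\max}$ is a small fixed fraction of $M_X$ unless stated otherwise. Put $s=\ln(p/\Lambda)$ and $w=\ln(p_{\max}/\Lambda)\ge1$, and let $\rho_q$ be the $q$-particle inclusive density in $(\eta,\varphi,s)$. We use three properties of the final state, which involve a number $K\ge1$.

(i) The single-particle density obeys $h(s)/K\le\rho_1\le Kh(s)$, where the shape $h$ satisfies $h(0)=1$, $h\le1$, $\int_0^wh\,ds\le K$ and $|d\ln h/ds|\le A$.

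(ii) Take a hadron at $s$ as a trigger. Let $Y_q$ be the mean number of ordered sets of $q-1$ softer hadrons lying within $\delta$ of it in $\eta$ and $\varphi$, and within $\epsilon$ in $s$. Then
\begin{equation}
Y_q\le K\bigl[\min(1,\epsilon)\,\min(1,\delta e^s)^2\bigr]^{q-1}.
\label{upper}
\end{equation}

(iii) If $q$ points of the window satisfy $|s_i-s_1|\le1/K$ and $|\eta_i-\eta_1|,|\varphi_i-\varphi_1|\le e^{-s_1}/K$, then
\begin{equation}
\rho_q\ge K^{-1}h(s_1)\,e^{2(q-1)s_1}.
\label{lower}
\end{equation}

Properties (ii) and (iii) say that a hadron has neighbors at relative momentum of order $\Lambda$, with a bounded density in invariant phase space. We write $X\lesssim Y$ for $X\le cK^{c'}Y$, with $c$ and $c'$ depending only on $q$, $A$ and $\eta_0$, and $X\approx Y$ if this holds in both directions. Our main result is that (i)--(iii) imply, for every $M$,
\begin{equation}
\boxed{\,F_q(M)\approx\int_0^w ds\;h(s)
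\Bigl[\min\Bigl(M,\frac1{h(s)}\Bigr)\,\min(M,e^s)^2\Bigr]^{q-1}.}
\label{main}
\end{equation}

To prove Eq.~(\ref{main}) we first find the size of the cells. By (i) the mean multiplicity $N$ in the window is $\approx1$. Hence each bin in $\eta$ or $\varphi$ has width $\approx1/M$, and each bin $I$ in $s$ has $\int_Ih\,ds\approx1/M$. It follows that $\langle n_j\rangle\approx M^{-3}$ in every cell, so that
\begin{equation}
F_q\approx M^{3(q-1)}S_q,\qquad
S_q=\sum_j\langle n_j(n_j-1)\cdots(n_j-q+1)\rangle .
\label{sq}
\end{equation}
The length of $I$ obeys
\begin{equation}
\min(1,|I|)\approx\min\Bigl(1,\frac1{Mh(s)}\Bigr)\quad\text{for every }s\in I.
\label{bin}
\end{equation}
Indeed, the set $I\cap[s-1,s+1]$ has length at least $\min(1,|I|)$, and $h$ differs from $h(s)$ on it by at most a factor $e^A$. Thus $h(s)\min(1,|I|)\lesssim1/M$, which is one direction. The other is trivial for $|I|>1$, and for $|I|\le1$ it follows from $1/M\approx h(s)|I|$.

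The quantity $S_q$ counts ordered sets of $q$ hadrons in a common cell. Take the hardest member of each set as the trigger, which can occupy $q$ positions in the ordering. Equation (\ref{upper}) with $\delta\approx1/M$ and $\epsilon=|I|$, combined with Eq.~(\ref{bin}), gives
\begin{equation}
S_q\lesssim\int_0^wds\;h
\Bigl[\min\Bigl(1,\frac1{Mh}\Bigr)\min\Bigl(1,\frac{e^s}M\Bigr)^2\Bigr]^{q-1}.
\label{sbound}
\end{equation}
For the opposite inequality we integrate $\rho_q$ over each cell, keeping only the region specified in (iii). In an interval of length $l$, the points within a distance $r$ of any given point fill a length of at least $\min(l,r)$. Wherever the first hadron lies in its cell, each of the others therefore has available a volume
\[
\gtrsim\min\Bigl(1,\frac1{Mh(s_1)}\Bigr)\min\Bigl(\frac1M,e^{-s_1}\Bigr)^2 .
\]
We raise this to the power $q-1$, multiply by the right side of Eq.~(\ref{lower}) and integrate over the first hadron. The result is again the right side of Eq.~(\ref{sbound}). With Eq.~(\ref{sq}), this proves Eq.~(\ref{main}).

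Nothing in (i)--(iii) is fractal. For example, take a Poisson gas of clusters with density $h(s)$, each spreading a Poisson number of hadrons uniformly over $|\Delta s|<1$ and $|\Delta\eta|,|\Delta\varphi|<e^{-s}$. It has all three properties, although the clusters have no internal structure. The growth of the FM's arises because the pair density in a jet is proportional to $\rho_1$ rather than $\rho_1^2$. If $\rho_1$ factorizes in the three variables, Eq.~(\ref{def}) gives $F_2(\infty)=N^{-1}\int d\eta\,d\varphi\,ds\,\rho_2/\rho_1$, with $\rho_2$ taken at coincident points. Since $\rho_2/\rho_1\approx p^2/\Lambda^2$, this is the volume of the populated phase space, however rarely its outer part is reached.

Let us now see why (ii) and (iii) are expected in QCD. Collinear factorization holds for a group of hadrons of small invariant mass, with the same hard part and evolution kernels as for one hadron~\cite{multi}. Let $\rho_c(k,\theta)$ be the density of partons of type $c$ at a resolution of order $\Lambda$, with transverse momentum $k$ and direction $\theta=(\eta,\varphi)$. Let $D_c$ be the density of $q$ of their fragments in $\ln(p_i/k)$ and in the relative transverse momenta $\kappa_i=p_i(\theta_i-\theta)$. Since $d^2\kappa_i=p_i^2d^2\theta_i$, the one-parton contribution to $\rho_q$ is
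\begin{equation}
\sum_c\int d\ln k\,d^2\theta\;\rho_c(k,\theta)\,
D_c\bigl(\{p_i/k,\kappa_i\}\bigr)\prod_{i=1}^qp_i^2 .
\label{frag}
\end{equation}
We assume that the $D_c$ are bounded, fall rapidly for $\kappa_i\gg\Lambda$, and do not vanish at coincident hadron momenta. For neighboring hadrons the $\theta$ integral covers an area $\Lambda^2/p^2$, while $D_c\sim\Lambda^{-2q}$. This gives (iii). Boundedness gives one factor $\min(1,\epsilon)\min(1,\delta e^s)^2$ for each partner of a trigger, whichever parton it comes from. Summing over these partons gives (ii), with $K$ a multiplicity moment of the shower. With a running coupling such moments grow as $\exp({\rm const}\sqrt L)$, where $L=\ln(M_X/\Lambda)$~\cite{book}. Thus $K=e^{o(L)}$.

By power accuracy we mean the limit $L\to\infty$ at fixed $\ln M/L$ and $\ln(Q/\Lambda)/L$, in which factors $e^{o(L)}$ are dropped. The index is then the slope of $\ln F_q$ against $\ln M$. To this accuracy hadrons and hard partons have the same falling shape $h$. This is because a parton has only $e^{o(L)}$ descendants, and passes a finite fraction of its momentum to one of them with probability $e^{-o(L)}$.

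All the spectra needed below consist of a plateau and a tail,
\begin{equation}
h=\min\bigl[1,(p_0/p)^a\bigr].
\label{shape}
\end{equation}
Put $u=\ln(p_0/\Lambda)\ge0$ and $m=\ln M$. The logarithm of the integrand in Eq.~(\ref{main}) is
\begin{equation}
E(s)=\ln h+(q-1)\bigl[\min(m,-\ln h)+2\min(m,s)\bigr].
\label{exp}
\end{equation}
It does not decrease for $s<u$, and its slope is at least $(q-2)a\ge0$ for $u<s<u+m/a$. Beyond that point its slope is $2(q-1)-a$ if $s<m$, and $-a$ if $s>m$. The maximum is therefore at
\begin{equation}
s_*=\begin{cases}
\min\bigl[w,\ \max(u+m/a,\ m)\bigr], & a\le2(q-1),\\
\min\bigl[w,\ u+m/a\bigr], & a\ge2(q-1),
\end{cases}
\label{star}
\end{equation}
and $F_q\approx e^{E(s_*)}$, up to a factor of at most $w$. For a pure power tail ($u=0$, $s_*<w$) we obtain
\begin{equation}
\phi_q=\begin{cases}
3q-4, & 0<a\le1,\\
3(q-1)-a, & 1\le a\le2(q-1),\\
q-2+2(q-1)/a, & a\ge2(q-1).
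\end{cases}
\label{tail}
\end{equation}
For jets, then, the cumulative variables do not remove the inclusive spectrum. Its tail determines every index, and for $a>2$ it produces a kink at $q=1+a/2$.

If $p$ is not subdivided, the same proof gives Eq.~(\ref{main}) without the factor $\min(M,1/h)$. For $h=1$ the index is then $2(q-1)$ up to saturation. This is the leading term of Eq.~(\ref{dla}) for $D=2$; the term in $\gamma_0$ is part of our $K$.

For $a>2(q-1)$ the normalization can be found as well. Let $K$ be constant, $p_{\max}$ infinite, and $\rho_1$ uniform over the angular area $\Omega=4\pi\eta_0$. Let the fraction $T(p)$ of hadrons above $p$ be asymptotically proportional to $p^{-a}$. Suppose that $\rho_q/\rho_1$ tends uniformly to $p^{2(q-1)}G_q(x_2,\dots,x_q)$ for a trigger of large $p$ and softer partners with momenta $x_ip$ at angles much less than $\Lambda/p$. Define $p_M$ by $T(p_M)=1/M$, and put $r=MT(p)\simeq(p_M/p)^a$. There are $N\,dr/M$ triggers in $dr$. The $j$th bin from the top is $j-1<r<j$, and partners in it have $x_i>(r/j)^{1/a}$. At fixed $r$ the cells become narrow, $p/(M\Lambda)\to0$, so that for $M\to\infty$
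\begin{align}
F_q&\simeq C_q\,M^{q-2}\bigl(\Omega p_M^2/N\bigr)^{q-1},\label{amp}\\
C_q&=q\sum_{j=1}^\infty\int_{j-1}^j\frac{dr}{r^{2(q-1)/a}}
\int_{(r/j)^{1/a}}^1\prod_{i=2}^q\frac{dx_i}{x_i}\;G_q .\nonumber
\end{align}
The limit may be taken under the sum and integral. Indeed, Eqs.~(\ref{upper}) and (\ref{bin}) bound the $r$ integrand by a multiple of $r^{-2(q-1)/a}\min(1,1/r)^{q-1}$, which is integrable. In particular, for $a>2$ the moment $F_2(M)$ is proportional to the square of the transverse momentum exceeded by one hadron in $M$.

We now turn to diffractive scattering and consider three examples. Momenta are referred to the $\gamma^*c_0^*$ axis, with $\eta>0$ along the photon. We take $\beta=x_B/x_\pom\le1/2$, so that $M_X^2\simeq Q^2(1-\beta)/\beta\approx Q^2/\beta$. We denote the diffractive gluon density by $g(z)$ and the structure function by $F^D$. Their common normalization contains the pomeron flux and cancels in all rates per event.

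(A). In the lowest-order process $\gamma^*q\to q$, suppose that the accompanying radiation is limited to transverse momenta below some $p_1\le Q$. Soft gluons give $h=1$ up to $p_1$, where we end the window. Equation (\ref{main}) yields
\begin{equation}
F_q\approx\min(M,\ p_1/\Lambda)^{2q-2}.
\label{born}
\end{equation}
Without radiation $p_1\sim\Lambda$, and all indices vanish. In either case the moments saturate at a level no higher than $(Q/\Lambda)^{2q-2}$, however large $M_X$ is.

(B). In photon gluon fusion, let the quark have transverse momentum $k$ and carry a fraction $\xi=ke^\eta/M_X$ of the photon's light-cone momentum. With $\bar Q^2=\xi(1-\xi)Q^2$, the $O(\alpha_s)$ result~\cite{pgf} can be written as
\begin{equation}
\frac{dF^D}{d\xi\,dk^2}=\frac{\alpha_s}{4\pi}\sum_f e_f^2\,zg(z)\,Q^2\,
\frac{[\xi^2+(1-\xi)^2](k^4+\bar Q^4)+8\xi(1-\xi)\bar Q^2k^2}{(k^2+\bar Q^2)^4},
\label{pgf}
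\end{equation}
where $z=\beta(1+k^2/\bar Q^2)$. In our window $\xi\approx k/M_X$ and $\bar Q^2\approx kp_0$, with $p_0=Q^2/M_X$. For $k>p_0$ this gives $z\approx\beta k/p_0$ and
\[
\frac{dF^D}{d\eta\,d\ln k}\approx\frac{p_0}{k}\,zg(z).
\]
Take an unevolved gluon with $zg\propto z^{-\lambda}$ at small $z$, where $-1\le\lambda\le0$. The hard gluon used in Ref.~\cite{zhang} has $\lambda=-1$. The integral of Eq.~(\ref{pgf}), with its collinear logarithm cut off at $\Lambda$, is $F^D\approx\beta^{-\lambda}$. The jet rate per event is therefore $(p_0/k)^{1+\lambda}$.

In this example we let Eq.~(\ref{pgf}) describe the region $k>p_0$ and soft radiation fill the region below, assuming $p_0\ge\Lambda$. The spectrum is then Eq.~(\ref{shape}) with $a=1+\lambda\le1$, and $h(w)\approx\beta^{1+\lambda}$. Equation (\ref{star}) gives $s_*=\min(w,u+m/a)$, and hence
\begin{equation}
F_q\approx\min\bigl(M,\ \beta^{-1-\lambda}\bigr)^{q-2}\,
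\min\bigl(M,\ M_X/\Lambda\bigr)^{2q-2}.
\label{fusion}
\end{equation}
Photon gluon fusion thus raises the saturation level of $F_2$ from at most $Q^2/\Lambda^2$ to $M_X^2/\Lambda^2$. It does so by opening phase space, and no longer cascade is needed. It is noticeable that $F_2$ does not depend on $\lambda$ to this accuracy. The gluon distribution first appears at $q=3$, where $F_3/F_2^2\approx\beta^{-1-\lambda}$ at saturation.

(C). Finally we include the evolution of the parton densities and higher-order hard scattering. We assume that the input densities are no more singular than $1/z$, as in the fits of Ref.~\cite{h1}. Evolution then produces the usual double logarithmic rise at small $z$, which is at most $\exp({\rm const}\sqrt{L\ln L})$~\cite{book}. Both $zg(z,k^2)$ and $F^D$ are therefore $\approx1$.

For $k<Q$, gluons are emitted from the ladder at a rate per unit $\eta$ and $\ln k$ equal to $\alpha_s$ times a ratio of such functions~\cite{ladder}. Hence $h\approx1$ there. For $k>Q$, the photon can split into a quark pair, one member of which scatters a gluon into the window. The small-angle cross section $d\hat\sigma/dk^2=2\pi\alpha_s^2/k^4$ for $qg\to qg$ gives~\cite{resolved}
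\begin{equation}
\frac{d\sigma}{d\eta\,dk^2}\simeq\frac{2\pi\alpha_s^2}{k^4}\,zg(z,k^2)\int d\xi\,f_\gamma(\xi),
\qquad z\simeq\frac{ke^{-\eta}}{M_X}.
\label{exchange}
\end{equation}
Here $f_\gamma$ is the sum of $(3\alpha e_f^2/2\pi)[\xi^2+(1-\xi)^2]\ln(k^2/Q^2)$ over quarks and antiquarks. Dividing by the total cross section $4\pi^2\alpha F^D/Q^2$, we find a rate $\approx Q^2/k^2$ per unit $\eta$ and $\ln k$. No other leading-twist graph gives a larger power, since a partonic cross section at transverse momentum $k$ is at most of order $1/k^2$, up to logarithms. Thus
\begin{equation}
h=\min(1,\ Q^2/p^2),
\end{equation}
which is Eq.~(\ref{shape}) with $a=2$ and $p_0=Q$.

Put $R=Q^2/\Lambda^2=e^{2u}$ and $b=\ln(1/\beta)$, so that $w=u+b/2$ up to a constant. Equations (\ref{exp}) and (\ref{star}) leave three possibilities:
\[
\begin{array}{lll}
s_*=u+m/2, & E=(3q-4)m, & \text{if } m\le\min(b,2u);\\[2pt]
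s_*=m, & E=(3q-5)m+2u, & \text{if } 2u\le m\le w;\\[2pt]
s_*=w, & E=-b+(q-1)[\min(m,b)+2\min(m,w)], & \text{otherwise.}
\end{array}
\]
For $1/\beta<R$ we have $b<w<2u$, and
\begin{equation}
F_q\approx\begin{cases}
M^{3q-4}, & M<1/\beta,\\
M^{2q-2}\,\beta^{2-q}, & 1/\beta<M<M_X/\Lambda,\\
R^{q-1}\beta^{3-2q}, & M>M_X/\Lambda.
\end{cases}
\label{c1}
\end{equation}
For $1/\beta>R$ we have $2u<w<b$, and
\begin{equation}
F_q\approx\begin{cases}
M^{3q-4}, & M<R,\\
M^{3q-5}R, & R<M<M_X/\Lambda,\\
(MR)^{q-1}\beta^{2-q}, & M_X/\Lambda<M<1/\beta,\\
R^{q-1}\beta^{3-2q}, & M>1/\beta.
\end{cases}
\label{c2}
\end{equation}
For $q>2$ the initial slope $3q-4$ exceeds the largest value, $2q-2$, that the angular result (\ref{dla}) can reach. For $q=2$ both cases combine into
\begin{equation}
F_2\approx\min\Bigl(M^2,\ \frac{MQ^2}{\Lambda^2},\ \frac{Q^2}{\beta\Lambda^2}\Bigr).
\label{f2}
\end{equation}
Evolution has erased the dependence on the input densities that was present in example (B).

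The dependence on the diffractive variables can now be read off. The moments grow with $Q^2$ and $M_X$, and with $x_\pom$ at fixed $x_B$ and $Q^2$. They do not depend on the flux or on $t$. These are the trends reported in Refs.~\cite{zhang,zhang2}.

The role of $x_B$ is different from the one proposed there. The lifetime argument of Ref.~\cite{zhang} rests on the interaction time $\tau_{\rm int}\simeq4|\vec P|x_B/Q^2$, where $\vec P$ is the proton momentum. At fixed $Q^2$ and $\beta$, this time varies with $x_B$, but Eqs.~(\ref{c1}) and (\ref{c2}) do not. At fixed $Q^2$ and $x_\pom$, it is proportional to $\beta$. As $\beta$ is raised at fixed $M$, the index runs downwards through $3q-4$, $2q-2$, $0$ if $M<R$, and through $3q-5$, $q-1$, $0$ if $M>R$. A longer interaction time therefore never gives a larger index.

A rise with $x_B$ can nevertheless appear when $Q^2$ is not held fixed. At fixed inelasticity $y$ and squared $ep$ energy $S$ one has $Q^2=x_ByS$, so the middle term of Eq.~(\ref{f2}) is proportional to $x_B$. Yet $\tau_{\rm int}=4|\vec P|/(yS)$ is then constant. This suggests that the rise seen in samples binned only in $x_B$ reflects the correlation between $x_B$ and $Q^2$. Binning in both variables would decide the matter.

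The scope of these results should be kept in mind. Equation (\ref{main}) is proved from (i)--(iii), for any choice of axis. Its application to QCD relies on factorization, the usual power counting and the stated regularity of the fragmentation functions. The spectra in the examples refer to the collision axis and a central window, whereas Ref.~\cite{zhang} uses the sphericity axis. At HERA $L$ is not large, and the factors $e^{o(L)}$ are important, so Eqs.~(\ref{born})--(\ref{f2}) are not numerical predictions for the slopes there. In particular, a $q\bar q$ shower started at the scale $M_X$ has $h=1$ throughout the window and gives the same $F_2$ as Eq.~(\ref{fusion}). The numerical difference between JETSET and RAPGAP found in Ref.~\cite{zhang} thus lies beyond our accuracy.

In conclusion, the FM's of jet-like final states in cumulative variables are fixed to power accuracy by the inclusive transverse momentum spectrum, through Eq.~(\ref{main}). This gives the intermittency indices of diffractive DIS for all ranks as functions of $M$, $Q^2$ and $\beta$. Photon gluon fusion and gluon exchange enlarge the moments by populating large transverse momenta. The resulting power laws require neither a fractal structure of the colorless object nor a dependence on its lifetime. Evidence for either would have to come from a departure from this baseline.

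\end{document}
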